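\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ball}{{\mathcal B}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wco}{\overline{\mathrm{co}}^{\,*}}
\newcommand{\bew}{\noindent{\em Proof}: }
\newcommand{\ebew}{\hfill{\rule{1.2ex}{1.2ex}}\bigskip}

\begin{document}
\title{Boundaries for Banach spaces carry representing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A James boundary may miss extreme points and need not be measurable, so it is usually handled with Simons' inequality in the place of Choquet's theorem. We show that an integral representation exists all the same. Every functional of norm less than one on a separable Banach space is the barycenter of a Radon probability measure carried by any prescribed boundary, and even by the weak$^*$ exposed points. Behind this is a minimax theorem which holds under the hypothesis of Simons' inequality and yields that inequality through Fatou's lemma. We deduce a weak$^*$ form of James' theorem and, in arbitrary Banach spaces, a quantitative form of Rosenthal's $l^1$-theorem on boundaries. The representation fails for a renorming of $l^1(\omega_1)$.
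\end{abstract}
\maketitle\noindent
The sets on which we are going to integrate are those of
\begin{definition}
Let $X$ be a real Banach space and let $K$ be a non-empty weak$^*$ compact convex subset of $X^*$. A set $B\subset K$ is a boundary of $K$ if every $x\in X$ attains its maximum over $K$ at some point of $B$. A boundary of the dual unit ball is also called a boundary for $X$.
\end{definition}
\noindent
The extreme points form a boundary, and for this boundary one has the integral representation of Choquet, Bishop and de Leeuw \cite{Ph}. The theorems of Rainwater \cite{Rai} on weak convergence and of Bourgain and Talagrand \cite{BT} on weak compactness were obtained from it. Simons \cite{Si} extended the first of these to all boundaries. Pfitzner \cite{Pf} extended the second and so solved Godefroy's Boundary Problem \cite{Go}. No representing measures occur in their proofs. Their role is taken by Simons' inequality, as it is in much of the work on boundaries (see \cite{Go2}). One is left with the question whether general boundaries only imitate the consequences of Choquet's theorem, or whether they do carry representing measures.

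Our main result, Theorem \ref{Main}, is that they do. If $X$ is separable and $B$ is any boundary of $K$, then the barycenters of the Radon probability measures carried by $B$ are {\em norm} dense in $K$, and they include all norm interior points of $K$. In particular
$$\norm{x^*}<1\quad\Longrightarrow\quad x^*=\int_B b\;d\mu(b)$$
for some probability $\mu$ on any given boundary $B$ for $X$. No regularity of $B$ is assumed, and the measures can be placed on the weak$^*$ exposed points. The same representation holds in every Banach space if $B$ is weak$^*$ $K$-analytic. For an arbitrary boundary of an arbitrary space it is available on each separable subspace. Example \ref{Ex} shows that it may fail on the whole space, and that points of the unit sphere need not be represented exactly.

The source of the measures is a statement without topology, Theorem \ref{Minimax}. Consider a bounded zero-sum game in which one player has countably many pure strategies. If each of his mixed strategies admits a best reply, then the game has a value in countably additive mixed strategies. The hypothesis is that of Simons' inequality, and the inequality is what remains of the conclusion after an application of Fatou's lemma.

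Among the consequences are a weak$^*$ version of James' theorem (Corollary \ref{James}) and the existence of Pietsch measures on boundaries (Corollary \ref{Pietsch}). Theorem \ref{Patterns}, which holds in all Banach spaces, says that on any boundary an $l^1$-sequence has a subsequence taking all $2^{\aleph_0}$ patterns of high and low values, with almost no loss in the gap. This strengthens the key lemma of \cite{Pf}. It also shows that in a separable space a boundary generates $K$ in norm unless the boundary itself contains the basis of $l^1(\mathfrak c)$ (Corollary \ref{Strong}).

The proof of the representation combines a random perturbation of the functional to be maximized with Ekeland's variational principle \cite{Ek}. The perturbed functional almost surely has a single maximizer, which therefore lies in $B$ and depends measurably on the perturbation. Its expectation is the derivative of a smoothed support function, and Ekeland's principle brings this derivative close in norm to any prescribed point of $K$.

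Both tools are known. Product measures are a standard device in the differentiation of Lipschitz maps \cite[Ch.\ 6]{BL}. Perturbed maximizers are familiar in game theory and statistics, where their expectations are known to fill the interior of a finite dimensional polytope; see \cite{Ber} and the references there. We know of no earlier use of them for boundaries. The closest result on general boundaries seems to be that of Fonf and Lindenstrauss \cite{FL}: if $B=\bigcup B_n$, then the weak$^*$ closed convex hulls of the $B_n$ together generate $K$ in norm. There the closures of the $B_n$ may reach far outside $B$, whereas Theorem \ref{Main} uses only compact subsets of $B$. That exposed points generate $K$ in the weak$^*$ topology when $X$ is separable is well known (see \cite{Ba}). Weak$^*$ $K$-analytic boundaries are studied in \cite{CFOT, GH}. Minimax theorems for infinite games under hypotheses of a different, combinatorial kind are in \cite{HLM, Ho}.
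\smallskip\\
In all that follows $X$ and $K$ are as in Definition 1, $\ball(X)$ is the closed unit ball and $\N=\{1,2,\ldots\}$. Topological terms for subsets of $X^*$ refer to the weak$^*$ topology unless the norm is mentioned, and $\wco$ is the weak$^*$ closed convex hull. A measure on a compact space is a Radon probability measure. It is {\em carried} by a set $A$ if some $\sigma$-compact subset of $A$ has measure one. The barycenter $r(\mu)\in K$ of a measure $\mu$ on $K$ is given by $r(\mu)(x)=\int k(x)\,d\mu(k)$. For compact $L\subset K$ the barycenters of the measures on $L$ form the set $\wco L$. We write $\exp K$ for the set of those $k\in K$ which are the only maximizer on $K$ of some $x\in X$. Thus $\exp K$ lies in every boundary of $K$.
\bigskip

Let $Q=[-1,1]^{\N}$ with the product topology. Let $\Lambda$ be the positive cone of $l^1$ with the norm metric, and $(e_n)$ the basis of $l^1$. Let $P$ be the product of Lebesgue measures on $\Omega=[0,1]^{\N}$, and define the continuous map
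$$\xi:\Omega\to\Lambda,\qquad \xi(\omega)=(2^{-n}\omega_n)_{n}.$$
Note that $\norm{\xi}\leq1$. We shall use the following consequence of Lusin's theorem. If a Borel map from a Polish probability space into a compact metrizable space sends a Borel set of full measure into $A$, then its distribution is carried by $A$.

\begin{lemma}\label{Key}
Let $D$ be a non-empty subset of $Q$ and put $\varphi(\lambda)=\sup_{q\in D}\pair{\lambda}{q}$ for $\lambda\in l^1$. Suppose that this supremum is attained for every $\lambda\in\Lambda$. Then there are a Borel set $G\subset\Lambda$ and a Borel map $\beta=(\beta_n):\Lambda\to Q$ with the following properties.
\begin{enumerate}
\item\label{k1} If $\lambda\in G$, then $\beta(\lambda)\in D$, and $\beta(\lambda)$ is the only maximizer of $\lambda$ on $D$.
\item\label{k2} For every $\lambda\in\Lambda$ one has $\lambda+\xi\in G$ almost surely.
\item\label{k3} Let $u\in l^\infty$ satisfy $\pair{\lambda}{u}\leq\varphi(\lambda)$ for all $\lambda\in\Lambda$. Then for every $\eps>0$ there is $\lambda\in\Lambda$ such that
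$$\int\beta_n(\lambda+\xi)\,dP\geq u_n-\eps\quad\mbox{ for all } n\in\N.$$
\end{enumerate}
\end{lemma}
\bew
The function $\varphi$ is convex and $1$-Lipschitz on $l^1$. Let $\beta_n(\lambda)$ and $\beta_n^-(\lambda)$ be the right and the left derivative at $0$ of $t\mapsto\varphi(\lambda+te_n)$. These are pointwise limits of sequences of continuous functions of $\lambda$, with values in $[-1,1]$. Hence $\beta$ is Borel, and so is
$$G=\{\lambda\in\Lambda:\ \beta_n^-(\lambda)=\beta_n(\lambda)\mbox{ for all }n\}.$$

(\ref{k1}) Let $q\in D$ be a maximizer of $\lambda$; there is one by assumption. Then $\varphi(\lambda+te_n)\geq\varphi(\lambda)+tq_n$ for all real $t$, so $\beta_n^-(\lambda)\leq q_n\leq\beta_n(\lambda)$. For $\lambda\in G$ this forces $q=\beta(\lambda)$.

(\ref{k2}) Fix $\lambda$, $n$ and all coordinates of $\omega$ except $\omega_n$. A convex function of one variable is differentiable off a countable set. So $\beta_n^-$ and $\beta_n$ differ at $\lambda+\xi(\omega)$ for only countably many $\omega_n$. By Fubini's theorem they agree almost surely, and there are only countably many $n$.

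(\ref{k3}) For $\lambda\in\Lambda$ put
$$h(\lambda)=\int\varphi(\lambda+\xi)\,dP-\pair{\lambda}{u}.$$
This is a continuous function on the complete metric space $\Lambda$, and $h(\lambda)\geq\varphi(\lambda)-1-\pair{\lambda}{u}\geq-1$. By Ekeland's principle there is $\lambda\in\Lambda$ such that $h(\lambda')\geq h(\lambda)-\eps\norm{\lambda'-\lambda}$ for all $\lambda'\in\Lambda$. For $\lambda'=\lambda+te_n$ with $t>0$ this reads
$$\int\frac{\varphi(\lambda+\xi+te_n)-\varphi(\lambda+\xi)}{t}\,dP\geq u_n-\eps.$$
The integrand is bounded by $1$ in modulus and tends to $\beta_n(\lambda+\xi)$ as $t\downarrow0$. Dominated convergence gives the claim.
\ebew

\begin{theorem}\label{Minimax}
Let $(f_n)$ be a uniformly bounded sequence of real functions on a non-empty set $T$, and let $\Delta=\{\lambda\in\Lambda:\sum\lambda_n=1\}$. Suppose that $\sum\lambda_nf_n$ attains its supremum on $T$ for every $\lambda\in\Delta$. Then
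$$\inf_{\lambda\in\Delta}\ \max_{t\in T}\ \sum_n\lambda_nf_n(t)\;=\;\sup_{\mu}\ \inf_n\int_T f_n\,d\mu,$$
where $\mu$ runs through the countably additive probabilities on the $\sigma$-algebra generated by the $f_n$.
\end{theorem}
\bew
Call the left hand side $v$. The inequality ``$\geq$'' follows by integrating $\sum\lambda_nf_n$. For the converse assume $|f_n|\leq1$, and let $F=(f_n):T\to Q$ and $D=F(T)$. By homogeneity Lemma \ref{Key} applies to $D$, and the constant sequence $u=(v,v,\ldots)$ satisfies the condition in (\ref{k3}). Given $\eps>0$, take $\lambda$ as in (\ref{k3}) and let $\mu'$ be the distribution of $\beta(\lambda+\xi)$. By (\ref{k1}) and (\ref{k2}), $\mu'$ is carried by $D$.

The $\sigma$-algebra generated by the $f_n$ consists of the sets $F^{-1}(E)$ with $E\subset Q$ Borel. Since $F^{-1}(E)$ determines $E\cap D$, the formula $\mu(F^{-1}(E))=\mu'(E)$ defines a probability on it. For this probability $\int f_n\,d\mu=\int\beta_n(\lambda+\xi)\,dP\geq v-\eps$ for all $n$.
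\ebew

With $\mu$ as in this proof, Fatou's lemma gives
$$\sup_{t\in T}\limsup_n f_n(t)\geq\int\limsup_n f_n\,d\mu\geq\limsup_n\int f_n\,d\mu\geq v-\eps,$$
which is Simons' inequality.

Next we move measures from $K$ to its exposed points. We need an elementary remark on the norm interior $U$ of $K$, taken in $X^*$:
\begin{equation}\label{series}
\mbox{if $S$ is norm dense in $K$, each $k\in U$ equals }\sum_{j}2^{-j}s_j\mbox{ with }s_j\in S.
\end{equation}
Indeed, put $k_0=k$, and given $k_{j-1}\in U$ choose $s_j\in S$ so near to $k_{j-1}$ that $k_j=2k_{j-1}-s_j\in U$. Then $k=\sum_{i\leq j}2^{-i}s_i+2^{-j}k_j$ for all $j$.

\begin{lemma}\label{Sweep}
Let $X$ be separable and let $\nu$ be a measure on $K$. Suppose that $\eps>0$, or that $\eps=0$ and $\nu$ is carried by the norm interior of $K$. Then there is a measure $\mu$ carried by $\exp K$ such that
$$\int g\,d\mu\geq\int g\,d\nu-c\,\eps$$
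for every continuous convex function $g$ on $K$ which is Lipschitz for the norm with constant $c$.
\end{lemma}
\bew
We may assume $K\subset\ball(X^*)$. Let $(x_n)$ be norm dense in $\ball(X)$, so that $\norm{x^*}=\sup_nx^*(x_n)$ for all $x^*\in X^*$. The map $Jk=(k(x_n))_n$ is a homeomorphism of $K$ onto a compact set $D\subset Q$, to which Lemma \ref{Key} applies. Define a Borel map $\rho:\Lambda\to K$ by $\rho=J^{-1}\circ\beta$ on $G$ and by a constant off $G$. If $\lambda\in G$, then $\rho(\lambda)$ is the only maximizer of $\sum\lambda_nx_n$ on $K$. Thus $\rho(G)\subset\exp K$.

Let $m(\lambda)\in K$ be the barycenter of the distribution of $\rho(\lambda+\xi)$. Then
$$m(\lambda)(x_n)=\int\beta_n(\lambda+\xi)\,dP,$$
so $m$ is Borel by Fubini's theorem. For $k\in K$ and $\eta>0$, part (\ref{k3}) of Lemma \ref{Key} with $u=Jk$ provides $\lambda$ such that $(k-m(\lambda))(x_n)\leq\eta$ for all $n$, that is $\norm{k-m(\lambda)}\leq\eta$. Hence $m(\Lambda)$ is norm dense in $K$.

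For $\theta=(\lambda^j)_j$ in the Polish space $\Theta=\Lambda^{\N}$ put $M(\theta)=\sum2^{-j}m(\lambda^j)\in K$. The range of $M$ contains $m(\Lambda)$ and, by (\ref{series}), the norm interior of $K$. So in both cases of the lemma the Borel set
$$R=\{(k,\theta)\in K\times\Theta:\ (k-M(\theta))(x_n)\leq\eps\mbox{ for all }n\}$$
has a non-empty section over $\nu$-almost every $k$. By the Jankov--von Neumann theorem \cite[18.1]{Ke}, a Borel subset of a product of Polish spaces contains the graph of a universally measurable map defined on its projection. After a change on a $\nu$-null set we obtain a Borel map $k\mapsto\theta(k)=(\lambda^j(k))_j$ with $\norm{k-M(\theta(k))}\leq\eps$ for $\nu$-almost all $k$.

Equip $K\times\N\times\Omega$ with the product of $\nu$, $\sum2^{-j}\delta_j$ and $P$. Let $\mu$ be the distribution of
$$(k,j,\omega)\mapsto\rho\big(\lambda^j(k)+\xi(\omega)\big).$$
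The argument of $\rho$ lies in $G$ almost surely, by Lemma \ref{Key}(\ref{k2}) and Fubini's theorem. Therefore $\mu$ is carried by $\exp K$. For fixed $k$ the distribution of this map in $(j,\omega)$ has barycenter $M(\theta(k))$. Jensen's inequality now gives
$$\int g\,d\mu\geq\int g\big(M(\theta(k))\big)\,d\nu(k)\geq\int g\,d\nu-c\,\eps,$$
as required.
\ebew

Recall that a set is $K$-analytic if it is the union of the values of an upper semicontinuous compact valued map on $\N^{\N}$.

\begin{theorem}\label{Main}
Let $B$ be a boundary of $K$. Suppose that $X$ is separable or that $B$ is weak$^*$ $K$-analytic.
\begin{enumerate}
\item\label{m1} For every $k\in K$ and $\eps>0$ there is a measure $\mu$ on a weak$^*$ compact subset of $B$ such that $\norm{r(\mu)-k}<\eps$.
\item\label{m2} Every norm interior point of $K$ is the barycenter of a measure carried by $B$.
\end{enumerate}
If $X$ is separable, both assertions hold with $\exp K$ in the place of $B$.
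\end{theorem}
\bew
Part (\ref{m2}) follows from (\ref{m1}) and (\ref{series}), since $r(\sum2^{-j}\mu_j)=\sum2^{-j}r(\mu_j)$. To prove (\ref{m1}) we assume $K\subset\ball(X^*)$.

Let $X$ be separable. Apply Lemma \ref{Sweep} to the Dirac measure at $k$, with $\eps/2$ for $\eps$ and with the elements of $\ball(X)$ as functions $g$. This gives a measure carried by $\exp K\subset B$ whose barycenter is within $\eps/2$ of $k$. Restrict it to a compact subset of $\exp K$ of measure greater than $1-\eps/4$ and normalize. The barycenter moves by less than $\eps/2$.

Now let $B=\bigcup_{\gamma\in\N^{\N}}\Phi(\gamma)$ with $\Phi$ upper semicontinuous and compact valued. For $\alpha\in\N^{\N}$ and for finite sequences $s=(s_1,\ldots,s_m)$ in $\N$ put
$$L_\alpha=\bigcup\{\Phi(\gamma):\gamma_i\leq\alpha_i\mbox{ for all }i\},\qquad
B_s=\bigcup\{\Phi(\gamma):\gamma_i\leq s_i\mbox{ for }i\leq m\}.$$
Then $B_\emptyset=B$, and $B_s$ is the increasing union of the sets $B_{(s,n)}$, $n\in\N$. The set $L_\alpha$ is compact, and each open $V\supset L_\alpha$ contains $B_{\alpha|m}$ for some $m$. Otherwise there would be $\gamma^m$ with $\gamma^m_i\leq\alpha_i$ for $i\leq m$ and $\Phi(\gamma^m)\not\subset V$. A subsequence of $(\gamma^m)$ would converge to some $\gamma\leq\alpha$, contrary to upper semicontinuity.

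Suppose that (\ref{m1}) fails for $k$ and $\eps$. Call $s$ {\em good} if there is $x_s\in\ball(X)$ such that
\begin{equation}\label{good}
b(x_s)<k(x_s)-\eps/2\quad\mbox{ for all }b\in B_s.
\end{equation}
For each $\alpha$ the point $k$ lies outside the compact convex set $\wco L_\alpha+\frac{\eps}{2}\ball(X^*)$. By separation, some $x\in\ball(X)$ satisfies $b(x)<k(x)-\eps/2$ on $L_\alpha$, hence on some $B_{\alpha|m}$. So every $\alpha$ has a good initial segment.

Fix one $x_s$ for each good $s$. Let $Y$ be the closed span of these countably many vectors and $\pi:X^*\to Y^*$ the restriction map. Then $\pi(B)$ is a boundary of $\pi(K)$. By the separable case there is a measure $\mu$ carried by $\pi(B)$ with $\norm{r(\mu)-\pi k}<\eps/4$. Let $0<\eta<1$. The outer measure $\mu^*$ is continuous along increasing sequences of sets. So we can choose $\alpha_1,\alpha_2,\ldots$ successively such that $\mu^*(\pi(B_{\alpha|m}))>1-\eta$ for all $m$. Let $s$ be a good initial segment of this $\alpha$. By (\ref{good}) the open set $\{y^*:y^*(x_s)<k(x_s)-\eps/2\}$ has measure greater than $1-\eta$. Hence
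$$-\eps/4<(r(\mu)-\pi k)(x_s)\leq-(1-\eta)\eps/2+2\eta,$$
which is false for small $\eta$.
\ebew

\begin{corollary}\label{James}
Let $C$ be a non-empty, bounded and norm closed subset of $X^*$. Suppose that $X$ is separable or that $C$ is weak$^*$ $K$-analytic. Then $C$ is weak$^*$ compact and convex if and only if every $x\in X$ attains its supremum on $C$ and $\wco L\subset C$ for every weak$^*$ compact $L\subset C$.
\end{corollary}
\bew
Necessity is clear. If the two conditions hold, then $C$ is a boundary of $K=\wco C$. By Theorem \ref{Main}(\ref{m1}) it is norm dense in $K$, so $C=K$.
\ebew

Let $C$ be a closed bounded convex subset of a separable space $Z$, and take $X=Z^*$. Then $C$ is weak$^*$ $K$-analytic in $Z^{**}$, the second condition is Krein's theorem, and the corollary is James' theorem for $Z$. In general the second condition cannot be replaced by convexity, as the atomic probabilities in $C[0,1]^*$ show.

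\begin{corollary}\label{Pietsch}
Let $B$ be a boundary for the separable space $X$. Let $T$ be a $p$-summing operator on $X$, $1\leq p<\infty$, and let $c>\pi_p(T)$. Then there is a measure $\mu$ carried by $B$ such that $\norm{Tx}^p\leq c^p\int|b(x)|^p\,d\mu(b)$ for all $x\in X$.
\end{corollary}
\bew
Pietsch's theorem \cite[2.12]{DJT} gives such a measure on $\ball(X^*)$ with the constant $\pi_p(T)$. Its image $\nu$ under multiplication by $\pi_p(T)/c$ is carried by the open unit ball and works with the constant $c$. Apply Lemma \ref{Sweep} with $\eps=0$ and $g(x^*)=|x^*(x)|^p$.
\ebew

We come to arbitrary boundaries of arbitrary Banach spaces. For a bounded sequence $(x_n)$ in $X$ and a bounded set $L\subset X^*$ put, as in \cite{Pf},
$$\delta_L(x_n)=\sup_{k\in L}\big(\limsup k(x_n)-\liminf k(x_n)\big),$$
and let $\tilde\delta_L(x_n)$ be the infimum of $\delta_L$ over all subsequences. For $d>0$ we say that $(x_n)$ is {\em $d$-independent on $L$} if there is a real number $a$ such that for {\em every} $M\subset\N$ some $k\in L$ satisfies
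$$k(x_n)\geq a+d\ \mbox{ for }n\in M,\qquad k(x_n)\leq a\ \mbox{ for }n\notin M.$$
This property passes to subsequences. For compact sets the following quantitative form of Rosenthal's theorem is known; compare \cite{Be}.

\begin{lemma}\label{Ros}
If $L\subset X^*$ is compact and $0<d<\tilde\delta_L(x_n)$, then $(x_n)$ has a subsequence which is $d$-independent on $L$.
\end{lemma}
\bew
Rosenthal \cite{Ro} proved that each sequence of pairs $(A_n,A_n')$ of disjoint sets has a subsequence of one of two kinds. Either no point lies in infinitely many $A_n$ and in infinitely many $A_n'$, or $\bigcap_{n\in F}A_n\cap\bigcap_{n\in F'}A_n'\neq\emptyset$ for all disjoint finite index sets $F$ and $F'$.

Fix $d'$ with $d<d'<\tilde\delta_L(x_n)$, and a finite grid of mesh less than $d'-d$ in an interval containing all values $k(x_n)$, $k\in L$. For each point $a$ of the grid in turn, apply the dichotomy to
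$$A_n=\{k\in L:k(x_n)\geq a+d\},\qquad A_n'=\{k\in L:k(x_n)\leq a\}$$
and pass to the subsequence obtained. If the first case occurred every time, the last subsequence would have $\delta_L\leq d'$, which is impossible. So the second case occurs for some $a$, and compactness gives $d$-independence.
\ebew

\begin{theorem}\label{Patterns}
Let $X$ be any real Banach space, $B$ a boundary of $K$, and $(x_n)$ a bounded sequence in $X$. If $0<d<\tilde\delta_K(x_n)$, then $(x_n)$ has a subsequence which is $d$-independent on $B$.
\end{theorem}
\bew
After restricting $K$ and $B$ to the closed span of the $x_n$ and rescaling, we may assume that $X$ is separable, $K\subset\ball(X^*)$ and $\norm{x_n}\leq1$. Choose $d<d_1<d_2<\tilde\delta_K(x_n)$ and $\eps>0$ with $d_2/2-4\eps>d_1/2$. By Lemma \ref{Ros} we may assume that $(x_n)$ is $d_2$-independent on $K$.

For $N\in\N$ choose a point of $K$ for each of the $2^N$ patterns $M\subset\{1,\ldots,N\}$, and let $\nu_N$ be the average of the corresponding Dirac measures. If $n<m\leq N$, half of the patterns contain exactly one of $n$ and $m$. Hence a weak$^*$ cluster point $\nu$ of $(\nu_N)$ satisfies
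$$\int|k(x_n-x_m)|\,d\nu(k)\geq d_2/2\quad\mbox{ for all }n\neq m.$$
The integrands are convex, continuous, $2$-Lipschitz and bounded by $2$. Take $\mu$ from Lemma \ref{Sweep} and a compact $L\subset B$ with $\mu(L)>1-\eps$. Then
\begin{equation}\label{apart}
\int_L|b(x_n-x_m)|\,d\mu(b)\geq d_2/2-4\eps\quad\mbox{ for all }n\neq m.
\end{equation}

We claim that $\tilde\delta_L(x_n)\geq d_1$. If not, some subsequence $(z_n)$ has $\delta_L(z_n)<d_1$. Put
$$g_N(b)=N^{-2}\sum_{n,m\leq N}|b(z_n-z_m)|.$$
For numbers $a_1,\ldots,a_N$ in an interval of length $d_1$, with empirical distribution function $H$, one has $N^{-2}\sum_{n,m}|a_n-a_m|=\int2H(1-H)\,dt\leq d_1/2$. For each $b\in L$ all but finitely many $b(z_n)$ lie in such an interval, so $\limsup g_N(b)\leq d_1/2$. By Fatou's lemma $\limsup\int_Lg_N\,d\mu\leq d_1/2$. On the other hand (\ref{apart}) gives $\int_Lg_N\,d\mu\geq(1-1/N)(d_2/2-4\eps)$. This contradiction proves the claim, and Lemma \ref{Ros} applied to $L$ finishes the proof.
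\ebew

Theorem \ref{Patterns} can take the place of the tree construction in \cite{Pf}. We recall Pfitzner's closing argument to show how. Let $K=\ball(X^*)$ and let $(x_n)$ lie in a bounded $\sigma(X,B)$-compact set. By a diagonal argument we may assume $\delta_K(x_n)=\tilde\delta_K(x_n)=:\delta$. Suppose $\delta>0$. By Theorem \ref{Patterns} and a second diagonalization we may also assume that for each positive $d<\delta$ some tail of $(x_n)$ is $d$-independent on $B$. Split $\N$ into infinite sets $M_1,M_2,\ldots$. Let $y_m$ be a $\sigma(X,B)$-cluster point of $(x_n)_{n\in M_m}$, and $y$ one of $(y_m)$. Then $|b(y_m-y)|\leq\delta$ for all $b\in B$. The patterns $M_1\cup\ldots\cup M_j$ show that $\sum2^{-m}(y_m-y)$ has norm $\delta$. A point $b\in B$ norming this vector has $b(y_m-y)=\delta$ for all $m$, contrary to the choice of $y$. So $(x_n)$ is weakly Cauchy. It converges on $B$ to some $x\in X$. By dominated convergence and Theorem \ref{Main}, applied to the closed span of $x$ and the $x_n$, it converges weakly to $x$.

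Let us say that a set contains an $l^1(\mathfrak c)$-basis if it contains a family equivalent to the canonical basis of $l^1(\mathfrak c)$. Granero and Hern\'andez \cite{GH} found such families in $K$ when $K$ is metrizable and is not the norm closed convex hull of a boundary $B$. They found them in $B$ itself when $B$ is the set of extreme points or is weak$^*$ $K$-analytic. Parts (\ref{s1}) and (\ref{s2}) below need no assumption on $B$. Part (\ref{s2}) contains the separable cases of the theorems of Rod\'e \cite{Rod} (for norm separable $B$) and Godefroy \cite{Go} (for $X$ without $l^1$). Part (\ref{s3}) is the theorem of Petunin and Plichko \cite{PP} when $Z$ is separable.

\begin{corollary}\label{Strong}
Let $B$ be a boundary of $K$.
\begin{enumerate}
\item\label{s1} If some bounded sequence in $X$ has no subsequence converging pointwise on $K$, then $B$ contains an $l^1(\mathfrak c)$-basis. In particular every boundary for a space containing $l^1$ contains one.
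\item\label{s2} If $X$ is separable and $B$ contains no $l^1(\mathfrak c)$-basis, then $K$ is the norm closed convex hull of $B$.
\item\label{s3} Let $Z$ be a Banach space not containing $l^1(\mathfrak c)$. Let $X$ be a separable closed subspace of $Z^*$ which separates the points of $Z$ and consists of norm attaining functionals. Then the canonical map $j:Z\to X^*$ is a surjective isometry.
\end{enumerate}
\end{corollary}
\bew
(\ref{s1}) Some subsequence has $\tilde\delta_K>0$, since otherwise a diagonal sequence would converge on $K$. So Theorem \ref{Patterns} gives a bounded sequence $(z_n)$ which is $d$-independent on $B$ for some $d>0$. Let $(M_i)_{i<\mathfrak c}$ be an independent family of subsets of $\N$, and let $b_i\in B$ realize the pattern $M_i$. Given finitely many non-zero reals $a_i$, there are $n$ and $m$ such that $n\in M_i\not\ni m$ if $a_i>0$, and $m\in M_i\not\ni n$ if $a_i<0$. Then $\sum a_ib_i(z_n-z_m)\geq d\sum|a_i|$. Thus the bounded family $(b_i)$ is an $l^1(\mathfrak c)$-basis.

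(\ref{s2}) We use a theorem of Rosenthal \cite{Ro2} and Bourgain, Fremlin and Talagrand \cite{BFT}. Let $F$ be a uniformly bounded set of continuous functions on a compact metrizable space, in which every sequence has a pointwise convergent subsequence. Then each function in the pointwise closure of $F$ is the pointwise limit of a sequence in $F$. By (\ref{s1}) this applies to $\ball(X)$, viewed as a set of functions on $K$. So by Goldstine's theorem each $x^{**}\in X^{**}$ is, on $K$, the pointwise limit of a bounded sequence in $X$. Dominated convergence gives
$$x^{**}(r(\mu))=\int x^{**}\,d\mu\leq\sup_Bx^{**}$$
for all $\mu$ carried by $B$. By Theorem \ref{Main}(\ref{m1}), $\sup_Kx^{**}=\sup_Bx^{**}$. Now apply the Hahn--Banach theorem.

(\ref{s3}) The set $j(\ball(Z))$ is a convex boundary for $X$. It contains no $l^1(\mathfrak c)$-basis, because such a family would lift to $\ball(Z)$. By (\ref{s2}) it is norm dense in $\ball(X^*)$. Hence $j$ maps the open unit ball of $Z$ onto that of $X^*$. As $j$ is injective, it is a surjective isometry.
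\ebew

It remains to show that the two restrictions in Theorem \ref{Main} are needed.

\begin{example}\label{Ex}
\mbox{}
\begin{enumerate}
\item\label{e1} There is a boundary $B$ for a two dimensional space such that some functional of norm one is not the barycenter of any measure carried by $B$.
\item\label{e2} Let $X=l^1(\omega_1)$ with the norm $\norm{x}=\norm{x}_1+\norm{x}_2$. There are a boundary $B$ for $X$ and $u\in\ball(X^*)$ with the following property. For every finite signed measure $\mu$ on the $\sigma$-algebra which $X$ generates on $B$, the functional $x\mapsto\int b(x)\,d\mu(b)$ has distance at least $1/2$ from $u$.
\end{enumerate}
\end{example}
\bew
(\ref{e1}) Let the dual ball be the convex hull of the two Euclidean unit discs centered at $(\pm1,0)$. Its exposed points together with $(0,\pm1)$ form a boundary. The extreme point $(1,1)$ does not belong to it and is represented only by its Dirac measure.

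(\ref{e2}) Identify $X^*$ with $l^\infty(\omega_1)$, and for $x\neq0$ put
$$b_x(\gamma)=\operatorname{sign}x(\gamma)+\frac{x(\gamma)}{\norm{x}_2}\qquad(\gamma<\omega_1),$$
where $\operatorname{sign}0=0$. The first summand is dominated by $\norm{\cdot}_1$ and the second by $\norm{\cdot}_2$, so $\norm{b_x}\leq1$. Since $b_x(x)=\norm{x}$, the set $B=\{b_x:x\neq0\}$ is a boundary for $X$.

Consider the measurable functions $h_\gamma(b)=\max(|b(\gamma)|-1,0)^2$ on $B$. They satisfy $\sum_\gamma h_\gamma=1$, and $h_\gamma(b)=0$ only if $b(\gamma)=0$. By the first property the finite sums of the numbers $\int h_\gamma\,d|\mu|$ are bounded by $|\mu|(B)$. So all but countably many of these numbers vanish. By the second property, $\int b(\gamma)\,d\mu(b)=0$ for each $\gamma$ for which they do. The functional $u(x)=\sum_\gamma x(\gamma)$ lies in $\ball(X^*)$ and takes the value $1$ at each canonical basis vector. These vectors have norm $2$, and the assertion follows.
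\ebew

The functions $b\mapsto b(x)-u(x)$, $x\in\ball(X)$, on the boundary in (\ref{e2}) also show that Theorem \ref{Minimax} does not extend to uncountable families. Each of their countable convex combinations attains a non-negative maximum, yet every probability on $B$ gives one of them an integral of at most $-1/2$.

\end{document}
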